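\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\bdy}{\partial}
\newcommand{\eps}{\varepsilon}

\title[Lorenz knots and their axes]{Hyperbolic and satellite Lorenz knots\\ and their axes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The two ears of the Lorenz template have axes which form a Hopf link. We determine the geometric type of the union of an arbitrary Lorenz knot with this Hopf link. It is decided by comparing two integers read from the T-link parameters. The same comparison decides whether the knot itself is a torus, satellite or hyperbolic knot, provided the longest runs in its Lorenz word satisfy a simple condition. The condition holds for $2^{n-O(\log n)}$ words of length $n$, and for every Lorenz knot after one full twist about each axis. We obtain the Lorenz satellite conjecture for these knots, and a proof of a conjecture of Gomes, Franco and Silva. We also show that the Lorenz braid of every nontrivial Lorenz knot is pseudo-Anosov.
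\end{abstract}

\maketitle

\section{Introduction}

A Lorenz knot is a periodic orbit of the flow that Lorenz proposed as a model of convection~\cite{Lorenz}. Following Birman and Williams~\cite{BW}, one draws such an orbit on a branched surface with two ears, the Lorenz template, and records its visits to the ears by a cyclic word in $L$ and $R$. Birman and Kofman~\cite{BK} converted this word into the parameters of a T-link $T((r_1,s_1),\dots,(r_k,s_k))$, which is the closure of the braid
\[ (\sigma_1\cdots\sigma_{r_1-1})^{s_1}\cdots(\sigma_1\cdots\sigma_{r_k-1})^{s_k},\qquad r_1<\dots<r_k,\quad s_i>0. \]

One would like to read from the word, or from the parameters, whether the knot is a torus knot, a satellite, or hyperbolic; see~\cite[Section~5.2]{Dehornoy}. Satellites were constructed by Birman and Williams and by El-Rifai~\cite{ElRifai}. Gomes, Franco and Silva~\cite{GFS1,GFS2} found families which are hyperbolic if a conjecture of Morton holds. De~Paiva and Purcell disproved Morton's conjecture, and replaced it by the \emph{Lorenz satellite conjecture}: the companion and the pattern of a satellite Lorenz knot are Lorenz knots~\cite[Conjecture~1.2]{dPP1}. Ito~\cite{Ito2} proved that both are closures of positive braids containing a full twist.

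Our starting point is the paper~\cite{dPP2} of de~Paiva and Purcell. They treat T-links built from a torus knot by full twists, classify the parent links obtained by adding the twisting circles, and deduce the geometric type when the twisting is large. They also give effective sufficient conditions, and de~Paiva~\cite{dP} has given further ones, using minimal braids and a theorem of Ito~\cite{Ito1}.

Here we use a parent link that is defined for every Lorenz knot $K$. It is $K\cup H$, where $H=H_L\cup H_R$ is the Hopf link formed by the axes of the two ears (Definition~\ref{Def:Axes}). For a T-knot as above, put
\begin{equation}\label{Eq:Parameters}
\begin{gathered}
p=s_1+\dots+s_k,\qquad q=r_k,\qquad g=\gcd(p,q),\\
\nu=s_1+\dots+s_{k-1}+r_k-r_1 .
\end{gathered}
\end{equation}

\begin{theorem}\label{Thm:Parent}
For every T-knot $K$, exactly one of the following holds.
\begin{itemize}
\item $\nu=0$, and the exterior of $K\cup H$ is Seifert fibred.
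\item $\nu=g$, and the exterior of $K\cup H$ contains an essential torus.
\item $\nu>g$, and $K\cup H$ is hyperbolic.
\end{itemize}
\end{theorem}

To pass from $K\cup H$ to $K$ we need a condition on the word, which we regard as a periodic sequence. Let $a$ be the length of its longest run of $L$'s. Call the word \emph{$L$-returning} if it contains
\[ L^a\,(RL^{a-1})^j\,R\,L^a\qquad\text{for some } j\geq 0. \]
Define \emph{$R$-returning} by exchanging the letters, and call the word \emph{returning} if it has both properties.

\begin{theorem}\label{Thm:Main}
Let $K$ be a T-knot whose Lorenz word is returning.
\begin{itemize}
\item If $\nu=0$, then $K$ is the torus knot $T(p,q)$.
\item If $\nu=g$, then $K$ is a satellite of the nontrivial knot $T(p/g,q/g)$, and its pattern is a Lorenz knot. It is the $(g,pq/g-1)$-cable if $pq-\sum r_is_i=g-1$. Otherwise the exterior of the pattern in its solid torus is hyperbolic.
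\item If $\nu>g$, then $K$ is hyperbolic.
\end{itemize}
In particular, the Lorenz satellite conjecture holds for $K$.
\end{theorem}

A word with no run longer than $a$ is returning as soon as it contains $L^aRL^a$ and $R^aLR^a$. Taking $a$ close to $2\log_2 n$ shows that $2^{n-O(\log n)}$ of the words of length $n$ are returning. Here are some explicit cases.

\begin{corollary}\label{Cor:Families}
The conclusions of Theorem~\ref{Thm:Main} hold for:
\begin{enumerate}
\item every Lorenz knot whose word is a product of the syllables $L^jR$ and $L^{j+1}R$, for some $j\geq1$;
\item every T-knot with $s_k\geq r_k$ and $s_1+\dots+s_{k-1}+(s_k \bmod r_k)\leq r_1$;
\item the knot obtained from any Lorenz knot by a positive full twist about $H_L$ followed by one about $H_R$. These twists do not change $\nu$ or $g$.
\end{enumerate}
\end{corollary}

Part~(1), with the letters exchanged and $g=1$, shows that every new word obtained by permuting the syllables of the standard word of a torus knot gives a hyperbolic knot. This was conjectured in~\cite{GFS1}, where some cases were deduced from Morton's conjecture. Part~(2) concerns T-knots whose inner torus braids are only partial twists, a direction raised in~\cite{dPP2}. Its inequality cannot be relaxed by one, since $T((2,2),(3,4))=T(3,5)$.

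The statement about patterns in Theorem~\ref{Thm:Main} comes from the following result, which needs no condition on the word.

\begin{theorem}\label{Thm:PA}
The Lorenz braid of every nontrivial Lorenz knot is pseudo-Anosov.
\end{theorem}

We do not classify all Lorenz knots in $S^3$. A word fails to be returning, for example, if it has an isolated very long run. For a hyperbolic parent, failure means exactly that the meridian of an axis has distance one from its degeneracy slope. Those fillings, the Lorenz satellite conjecture for non-returning words, and links with several components are not settled here.

The proofs draw $K$ on the Heegaard torus between the two axes. Diagrams of this kind were used by Galashin and Lam for positroid links~\cite{GL}. In this position $K$ is the lift, by its tangent direction, of a closed geodesic on a once-punctured torus. Lifts of filling geodesics have hyperbolic complement in the unit tangent bundle of a hyperbolic surface; see Foulon and Hasselblatt~\cite{FH} and also~\cite{FPS}. Those results do not apply here, because the puncture is filled in. We instead intersect an essential torus with the vertical tori over simple closed curves, and conclude that the word is a proper power.

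\section{Results on Lorenz braids}\label{Sec:Braids}

A \emph{Lorenz word} is a cyclic word $w$ which contains both letters and is not a proper power. Suppose it has $p$ letters $L$ and $q$ letters $R$, and put $n=p+q$. Write it as a periodic sequence $(w_l)_{l\in\ZZ}$ with $L=0$ and $R=1$. The numbers
\[ \xi_l=\sum_{i\geq 1}2^{-i}w_{l+i}\in(0,1),\qquad l\in\ZZ/n, \]
are distinct, and $2\xi_l=w_{l+1}+\xi_{l+1}$. The \emph{Lorenz braid} $\pi_w$ has a straight strand from each $\xi_l$ to $\xi_{l+1}$. This is an \emph{$L$-strand} if $\xi_l<1/2$ and an \emph{$R$-strand} otherwise, and $L$-strands pass over $R$-strands. The closure of $\pi_w$ is the Lorenz knot $K$. Conversely, a positive permutation braid that shuffles a left block of strands over a right block, and closes to a knot, is $\pi_w$ for some $w$~\cite{BW}.

Suppose that $s_i$ of the $L$-strands cross exactly $r_i$ of the $R$-strands, where $r_1<\dots<r_k=q$. Then $K=T((r_1,s_1),\dots,(r_k,s_k))$, and every T-knot arises in this way~\cite[Theorem~1]{BK}. We allow $r_1=1$. The notation agrees with~\eqref{Eq:Parameters}.

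Let $\beta_0$ be the braid that carries all the $L$-strands over all the $R$-strands. Its closure is the torus link $T(p,q)$. We have
\begin{equation}\label{Eq:Factor}
\pi_w=\beta_0\beta_1,
\end{equation}
where $\beta_1$ has one negative crossing for each $L$-strand and $R$-strand which do not cross in $\pi_w$. The $L$-strands stay on top. The crossings of $\beta_1$ involve the last $q-r_1$ of the $R$-strands and the first $p-s_k$ of the $L$-strands. These are $\nu$ adjacent strands of $\beta_1$. They must join up the $g$ components of $T(p,q)$, so
\begin{equation}\label{Eq:Nu}
\nu=0\qquad\text{or}\qquad \nu\geq\max(g,2).
\end{equation}

Throughout, sign changes in a sequence are counted after deleting zeros. For a periodic sequence they are counted cyclically, over the period $n$.

\subsection{Nielsen--Thurston type}

A word $L^pR^q$ gives the unknot, so the next result contains Theorem~\ref{Thm:PA}.

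\begin{proposition}\label{Prop:PA}
If $w=L^pR^q$, then $\pi_w$ is conjugate to $\sigma_1\cdots\sigma_{n-1}$. For every other Lorenz word, $\pi_w$ is pseudo-Anosov.
\end{proposition}

\begin{proof}
Suppose $w$ has $2\tau$ runs. Number the runs of the periodic sequence consecutively, and let $N(l)$ be the number of the run containing $w_l$. Thus $N(l+n)=N(l)+2\tau$.

The $j$-th strand of the pure braid $\pi_w^n$ passes through the points $\xi_{l-j}$. The sign of $\xi_l-\xi_{l-j}$ is that of the first nonzero $w_i-w_{i-j}$ with $i>l$. So strands $0$ and $j$ cross $c(j)$ times, where $c(j)$ is the number of sign changes of $(w_l-w_{l-j})_l$. The sign of a nonzero term is determined by $w_l$. Hence $c(j)\leq 2\tau$, with equality exactly when every run contains a nonzero term. In particular $c(1)=2\tau$.

We claim that if $c(j)=2\tau$, there is an odd integer $f$ such that
\begin{equation}\label{Eq:Phase}
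N(l)-N(l-j+1)\geq f-1,\qquad N(l)-N(l-j-1)\leq f+1
\end{equation}
for all $l$. Choose $l_a$ in the $a$-th run with $w_{l_a-j}\neq w_{l_a}$, and with $l_{a+2\tau}=l_a+n$. The integers $N(l_a-j)$ are nondecreasing and have parity opposite to $a$. They increase by $2\tau$ in $2\tau$ steps, so $N(l_a-j)=a-f$ for a fixed odd $f$. If $N(l)=a$, then $l_{a-1}\leq l-1$ and $l+1\leq l_{a+1}$, which gives~\eqref{Eq:Phase}.

Suppose $\pi_w$ is reducible. Since it permutes the punctures cyclically, it cyclically permutes $m\geq2$ disjoint discs, each containing $d\geq 2$ punctures, where $dm=n$. Two strands lie in the same disc when their indices agree modulo $m$. The winding number of strands in different discs depends only on the discs, so $c(m+1)=c(1)=2\tau$. Each disc returns to itself after $m$ steps, so the winding number $\tau$ over $n$ steps is divisible by $d$. Now average~\eqref{Eq:Phase} over $l$, with $j=m+1$. We obtain
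\[ f-1\leq 2\tau/d< 2\tau(m+2)/n\leq f+1. \]
Both $f-1$ and $2\tau/d$ are even, so they are equal. The first inequality in~\eqref{Eq:Phase} is therefore an equality for all $l$. Thus $N(l)-N(l-m)$ is always even, and $w$ has period $m$. This is a contradiction.

Suppose $\pi_w$ is periodic and $\tau\geq 2$. A power of $\pi_w$ is central, so $c(j)=c(1)=2\tau$ for $0<j<n$. Choose $l$ and $l-j$ to be the first positions of runs $a$ and $a-2$. The first inequality of~\eqref{Eq:Phase} at $l-1$ gives $f\leq2$, and the second at $l$ gives $f\geq 2$. This is impossible as $f$ is odd.

Finally, if $\tau=1$ then $c(j)=2$ for $0<j<n$, so $\pi_w$ has $n-1$ crossings. Each generator occurs once, and such a braid is conjugate to $\sigma_1\cdots\sigma_{n-1}$.
\end{proof}

\section{Parents of Lorenz knots}\label{Sec:Parents}

In this section we define the axes and prove Theorem~\ref{Thm:Parent}.

\begin{definition}[The axes]\label{Def:Axes}
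Draw the braid $\beta_1$ of~\eqref{Eq:Factor} in a square. Close $\pi_w$ as on the template, with the $L$-strands to the left and the $R$-strands to the right. Outside the square the knot runs along two flat bands, the ears, and the left ear passes once over the right. The square and the ears form a one-holed torus $F$. The core of the left ear bounds a disc $D_L$ above $F$, the core of the right ear bounds a disc $D_R$ below $F$, and the two cores meet once. So $F$ lies in a Heegaard torus of $S^3$ whose solid tori have meridian discs $D_L$ and $D_R$. The \emph{axes} $H_L$ and $H_R$ are the cores of these solid tori. We write $M$ for the exterior of $K\cup H_L\cup H_R$.
\end{definition}

The isotopy of Birman and Kofman from the Lorenz braid to the T-braid pulls the loops in the left ear tight across $D_L$. It takes place in a neighbourhood of $F\cup D_L$, which is the exterior of $H_R$. Thus $K\cup H_R$ is the closed T-braid together with its braid axis.

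\subsection{The knot on the torus}

Let $\TT=\RR^2/\ZZ^2$, with coordinates $(t,x)$, and let $*\in\TT$ be the image of the lattice $\ZZ^2$. Define $h\colon\ZZ\to\ZZ$ by $h(0)=0$ and $h(l)-h(l-1)=w_l$. Put
\[ u(l)=h(l)+\xi_l, \]
and extend $u$ linearly between integers. Its slope on $[l,l+1]$ is $\xi_l$. Let $\gamma\subset\TT-\{*\}$ be the image of the graph of $u$, with corners rounded when needed. Its homology class is $E=(n,q)$.

\begin{proposition}\label{Prop:Model}
The exterior of $H$ can be identified with $\TT\times[0,1]$ so that $K$ is the curve $(t,u(t),u'(t))$. The meridian of $H_L$ is the class $(1,0)$ on $\TT\times\{0\}$, and the meridian of $H_R$ is the class $(1,1)$ on $\TT\times\{1\}$.
\end{proposition}

\begin{proof}
Take as fundamental domain the parallelogram with vertical sides $\{0\}\times[-\frac12,\frac12]$ and $\{1\}\times[0,1]$. In it, $\gamma$ consists of an \emph{$L$-segment} from $(0,\xi)$ to $(1,2\xi)$ for each $L$-strand, and an \emph{$R$-segment} from $(0,\xi-1)$ to $(1,2\xi-1)$ for each $R$-strand. This is the diagram of $\beta_1$. At each crossing the $L$-segment has the smaller slope, so lies nearer to $\TT\times\{0\}$. The two halves of the right side are glued to those of the left side by the translations $(1,0)$ and $(1,1)$. These gluings are the left and right ears.
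\end{proof}

Projection to $t$ fibres $M$ over the circle. The fibre is an annulus with $n$ punctures, which the monodromy permutes cyclically.

For $\lambda=(i,j)\in\ZZ^2$ and a function $f$, write $f_\lambda(t)=f(t-i)+j$. The lifts of $\gamma$ to $\RR^2$ are the graphs of the $u_\lambda$. If $\lambda\notin\ZZ E$, then the sign of $(u-u_\lambda)(l)$ is that of the first nonzero value of $h-h_\lambda$ at or after $l$. This has two consequences.
\begin{enumerate}
\item[(a)] The number $c(\lambda)$ of crossings of $u$ and $u_\lambda$ per period is the number of sign changes of $h-h_\lambda$.
\item[(b)] If $u$ and $u_\lambda$ cross over $(l,l+1)$, then $h(l)\neq h_\lambda(l)$. So a lattice point lies between the two graphs at time $l$.
\end{enumerate}

By~(b), $\gamma$ has no singular bigon in $\TT-\{*\}$. It has no singular monogon, since its lifts are graphs. By Hass and Scott~\cite{HS1}, it therefore has minimal self-intersection. Its homotopy class is primitive, being the word $w$ in the cores of the ears. Two minimal representatives of a primitive class are related by a homotopy without self-tangencies~\cite[Theorem~2.1]{HS2}, so their tangent lifts are isotopic; compare~\cite{RM}. Regard $\TT\times[0,1]$ as the set of directions with slope in $[0,1]$, inside the bundle $\TT\times S^1$ of all directions. Then, in $\TT\times S^1$, \emph{the knot $K$ is isotopic to the tangent lift of the geodesic homotopic to $\gamma$, for any complete hyperbolic metric on $\TT-\{*\}$.}

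\begin{definition}[The polygon]\label{Def:Polygon}
Among the continuous functions with
\[ \psi(t+n)=\psi(t)+q,\qquad h(l)\leq\psi(l)\leq h(l)+1\quad(l\in\ZZ), \]
fix one whose graph has least length per period. Its graph is the \emph{polygon} of $w$. It is piecewise linear, and its corners are lattice points: at a concave corner $\psi(l)=h(l)$, and at a convex corner $\psi(l)=h(l)+1$. An \emph{edge} is a segment between consecutive corners.
\end{definition}

\subsection{Vertical tori}

Let $\theta=j/i$, in lowest terms with $i>0$, be different from $q/n$ and from the slopes of all edges. Put $\varphi(t,x)=ix-jt$, and let $\zeta\subset\TT$ be the image of the line $\varphi=1/2$. Then $\zeta$ cuts $\TT$ into an annulus $Z$ containing $*$.

Push the polygon slightly towards the graph of $u$. Its image is homotopic to $\gamma$ in $\TT-\{*\}$, and $\zeta$ cuts it into arcs of three types. A \emph{through arc} joins the two sides of $Z$. A \emph{cap} comes from a local maximum of $\varphi$, which is a concave corner; it leaves the lower side of $Z$, passes clockwise around $*$, and returns. A \emph{cup} comes from a local minimum; it leaves the upper side and passes anticlockwise around $*$. No arc can be homotoped into $\bdy Z$ in $Z-\{*\}$. So the geodesic representatives of $\gamma$ and $\zeta$ give arcs of the same types, and intersect with the same cyclic sequence of signs.

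\begin{lemma}\label{Lem:Incompressible}
There is a hyperbolic metric on $\TT-\{*\}$ with the following property. If $\gamma$ and $\zeta$ are made geodesic and $\Sigma=\zeta\times S^1$, then $\Sigma-K$ is $\pi_1$-injective in $(\TT\times S^1)-K$.
\end{lemma}

\begin{proof}
Let the length of $\zeta$ tend to zero. Then $Z-\{*\}$ converges to the thrice-punctured sphere. Outside a collar of $\zeta$, each arc of $\gamma$ converges smoothly to the complete simple geodesic of its type. The through geodesic is disjoint from the other two, which cross each other twice. Inside the collar, the arcs of $\gamma$ run monotonically from one side to the other.

So when $\zeta$ is short, $K$ is a braid over the collar. Elsewhere it is a braid in each of at most four thin tubes, which surround the lifts of the oriented cap, the oriented cup, and the two orientations of the through geodesic. After cutting along $\Sigma$, all these braids can be undone by a homeomorphism.

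The cap and cup are together isotopic in $Z$ to arcs of the parabolas $y=1-t^2$ and $y=t^2-1$, both oriented by $t$. The cap has the larger slope at one crossing and the smaller slope at the other, so their lifts form a clasp. Hence the cut-open pair is $\Sigma\times[0,1]$ with some vertical arcs, together with a tangle in $D\times[0,1]$ for a disc $D\subset\Sigma$. In this tangle $b$ parallel arcs based on $D\times\{0\}$ clasp $b$ parallel arcs based on $D\times\{1\}$. If $b=0$ the complement is a product and we are done.

Otherwise, the Wirtinger presentation shows that the group of the tangle is free on meridians $x_1,\dots,x_b$ of the caps and $y_1,\dots,y_b$ of the cups. The group of the punctured disc $D\times\{0\}$ has a free basis which maps to
\[ x_1,\dots,x_b,\ Yx_1Y^{-1},\dots,Yx_bY^{-1},\qquad Y=(y_1\cdots y_b)^{\pm1}. \]
These elements generate freely, so this group injects. Amalgamating along $\bdy D$ with the group of the product part, we see that the punctured surface $\Sigma\times\{0\}$ is $\pi_1$-injective. The same holds for $\Sigma\times\{1\}$, and the lemma follows.
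\end{proof}

\subsection{Reducible monodromy}

Suppose in this subsection that the monodromy of $M$ is reducible. A reducing curve parallel to the core of the annulus would divide the punctures into two invariant sets, so there is none. Hence the monodromy cyclically permutes $m\geq1$ disjoint discs, each containing $d\geq2$ punctures, where $dm=n$. These discs sweep out a solid torus $V$ in which $K$ is a closed $d$-braid. The core of $V$ has class $e=E/d\in\ZZ^2$.

\begin{lemma}\label{Lem:Periodic}
The polygon is invariant under translation by $e$.
\end{lemma}

\begin{proof}
This is clear if the polygon is a line, so suppose it has corners. Take $\theta$ and $\Sigma$ as above, and carry $V$ along with the isotopy that makes $\gamma$ geodesic. We first show that the cyclic sequence of signs of $K\cap\Sigma$ is a $d$-th power.

The manifold $(\TT\times S^1)-K$ is irreducible. The torus $\bdy V$ is incompressible in it. On the inside this holds because $K$ is a closed braid. On the outside, a compressing disc would be bounded by a meridian, and would give a nonseparating sphere in $\TT\times S^1$. By Lemma~\ref{Lem:Incompressible}, we may isotope $\bdy V$ so that it meets $\Sigma-K$ in curves which are homotopically nontrivial on both surfaces.

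The class in $H_1(\TT)$ of a loop in $\Sigma\cap V$ is a multiple both of $e$ and of $\zeta$, hence is zero. So each component of $(\Sigma\cap V)-K$ is bounded by meridians of $V$ and lifts to the infinite cyclic cover of $V-K$. That cover is the product of a $d$-punctured disc with $\RR$. The lift is $\pi_1$-injective, so by Waldhausen's description of incompressible surfaces in products~\cite[Section~3]{Waldhausen} it is isotopic to a fibre or is a boundary parallel annulus. Thus the components of $\Sigma\cap V$ that meet $K$ lift to parallel fibres. All $d$ strands cross these in the same order and with the same signs. This proves the assertion about signs.

Now fix a corner, and let $\theta$ vary in a small interval which lies between the slopes of its two edges and contains no excluded slope. The local extrema of $\varphi$ along the polygon form a sequence of corners $(Q_a)_{a\in\ZZ}$. This sequence contains the given corner and does not depend on $\theta$. Say $Q_{a+2b}=Q_a+E$. The runs of equal signs in $K\cap\Sigma$ have signed lengths $\varphi(Q_{a+1}-Q_a)$. Hence $d$ divides $b$, and these lengths have period $2b/d$. Summing them gives
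\[ \varphi(Q_{a+2b/d}-Q_a)=\varphi(E)/d=\varphi(e). \]
Using two values of $\theta$, we find that $Q_{a+2b/d}=Q_a+e$. So the set of corners is invariant under $e$.
\end{proof}

The polygon does not quite determine the word, because $u$ may pass on either side of a lattice point in the interior of an edge. We control these choices by counting crossings.

\begin{lemma}\label{Lem:Line}
The polygon is a straight line.
\end{lemma}

\begin{proof}
Lift $K$ and $V$ to $\RR^2\times[0,1]$. The vector between the lifts of $K$ given by $u$ and $u_\lambda$ is $(u-u_\lambda,u'-u'_\lambda)$. It winds $c(\lambda)/2$ times clockwise in a period. Each lift of $V$ is a disc moving with $t$, and contains the lifts of $K$ with $\lambda$ in one coset of $\ZZ e$. The winding number of strands in different discs depends only on the discs, so
\begin{equation}\label{Eq:Linking}
c(\lambda+e)=c(\lambda)\qquad\text{for }\lambda\notin\ZZ e.
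\end{equation}

Suppose the polygon has corners. For a lattice point $P$ on it, put $\eps(P)=1$ if $u$ passes above $P$, and $\eps(P)=-1$ otherwise. Call $P$ \emph{bad} if $\eps(P)\neq\eps(P-e)$. By Lemma~\ref{Lem:Periodic}, $h$ and $h_e$ differ exactly at the times of the bad points, and no corner is bad. Bad points exist, since $w$ is not a proper power.

Among the primitive direction vectors of edges containing a bad point, choose $\lambda=(i,j)$ with $i>0$ least. Such an edge has a lattice point in its interior, and corners recur with period $m$. So $2i\leq m$, and $\lambda\notin\ZZ e$. We compare the sign changes of
\[ f=h-h_\lambda\qquad\text{and}\qquad \hat f=h-h_{\lambda+e}, \]
using $\Psi=\psi-\psi_\lambda=\psi-\psi_{\lambda+e}$. The function $\Psi$ is periodic and has zeros.

\smallskip
\textbf{Step 1: only edges of direction $\lambda$ matter.}
On a maximal interval where $\Psi>0$, the inequalities in Definition~\ref{Def:Polygon} give $f,\hat f\geq0$. The function $\Psi$ has a concave corner in this interval. There $\psi$ has a concave corner or $\psi_\lambda$ has a convex one, and in either case $f,\hat f>0$. The same holds with signs reversed. So in counting sign changes of $f$ or $\hat f$, we may replace each maximal interval where $\Psi\neq0$ by the sign of $\Psi$.

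Suppose that $\Psi(l)=0$ and $f(l)\neq\hat f(l)$. The point $P$ of the polygon at time $l-i$ is then bad, and $P+\lambda$ lies on the polygon. By the choice of $\lambda$, the edge through $P$ continues at least until time $l$. So this edge has direction $\lambda$.

\smallskip
\textbf{Step 2: the contribution of an edge.}
Let $P_0,\dots,P_r$ be the lattice points of an edge of direction $\lambda$. Write $\eps_l=\eps(P_l)$ and $\hat\eps_l=\eps(P_l-e)$, so that $\hat\eps_0=\eps_0$ and $\hat\eps_r=\eps_r$. The function $\Psi$ vanishes from $P_1$ to $P_r$. Its sign is $\eps_0$ just before this interval and $-\eps_r$ just after it. Within the interval, $f$ and $\hat f$ can be nonzero only at the $P_l$. So the contribution to $c(\lambda+e)$ is the number of sign changes in
\begin{equation}\label{Eq:Local}
\eps_0,\quad \eps_1-\hat\eps_0,\quad\dots,\quad \eps_r-\hat\eps_{r-1},\quad -\eps_r.
\end{equation}
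The contribution to $c(\lambda)$ is obtained by replacing $\hat\eps$ with $\eps$.

Let $N(l)$ and $\hat N(l)$ count the sign changes in $\eps_0,\dots,\eps_l$ and in $\hat\eps_0,\dots,\hat\eps_l$. Put $W=N(r)$ and $\eps_{r+1}=-\eps_r$. Each nonzero term of~\eqref{Eq:Local} has the sign of the corresponding term of $\eps_0,\dots,\eps_{r+1}$. So~\eqref{Eq:Local} has at most $W+1$ sign changes, while the contribution to $c(\lambda)$ is exactly $W+1$. By~\eqref{Eq:Linking} and Step~1, equality holds for every edge of direction $\lambda$.

\smallskip
\textbf{Step 3: the equality case.}
Equality gives indices $0=l_0<l_1<\dots<l_{W+1}=r+1$, one in each run of $\eps_0,\dots,\eps_{r+1}$, with $\hat\eps_{l_a-1}=-\eps_{l_a}$ for $a\geq1$. These values alternate, so
\[ \hat N(r)-\hat N(l_a-1)\geq W+1-a\qquad(1\leq a\leq W+1). \]
In particular $\hat N(r)\geq N(r)$. The same holds for each translate of the edge by a multiple of $e$, and $\eps$ is invariant under $de$. Hence $\hat N(r)=W$, and $\hat N(l_a-1)\leq a-1$.

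If $l\leq r$ and $N(l)=a-1$, then $l\leq l_a-1$, and so $\hat N(l)\leq N(l)$. Passing through the $d$ translates again gives $\hat N=N$. Thus $\hat\eps=\eps$, and no edge of direction $\lambda$ has a bad point. This contradicts the choice of $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Parent}]
By~\eqref{Eq:Nu}, exactly one of the three numerical cases occurs. If $\nu=0$, then $K$ is an essential simple closed curve on a level torus, and $M$ is Seifert fibred.

If $\nu=g$, the $g$ adjacent strands involved in $\beta_1$ form a cross-section of an annulus in $\TT$ containing the $g$ parallel components of $T(p,q)$. So $K$ is a closed $g$-braid in a neighbourhood of this annulus. As $g\geq 2$, the boundary of the neighbourhood is an essential torus.

Now suppose $\nu>g$. If the monodromy were periodic, any two lifts of $K$ would have winding number zero. Then $\gamma$ would have no crossings and $\nu$ would be zero.

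If the monodromy were reducible, $\psi$ would be linear by Lemma~\ref{Lem:Line}. When $\lambda$ is not parallel to $E$, the function $\psi-\psi_\lambda$ is then a nonzero constant, so $h-h_\lambda$ does not change sign and $c(\lambda)=0$. When $\lambda$ is parallel to $E$, a crossing of $u$ and $u_\lambda$ over $(l,l+1)$ gives $h(l)\neq h_\lambda(l)$ by~(b). Since $\psi_\lambda=\psi$, this forces $\psi(l)\in\ZZ$. As $\psi$ has slope $q/n$, there are at most $g$ such $l$ modulo $n$. So at most $g$ segments of $\gamma$ contain a crossing, contrary to $\nu>g$.

The monodromy is therefore pseudo-Anosov, and $M$ is hyperbolic by Thurston's theorem~\cite{Thurston:Fibre}.
\end{proof}

\section{Hyperbolicity after filling the axes}\label{Sec:Filling}

We recall some facts about the mapping torus of a pseudo-Anosov map of a surface with boundary. On each boundary torus, the prongs of the stable foliation sweep out parallel closed curves. Their slope is the \emph{degeneracy slope}. The classes of closed $1$-forms that are nonsingular, on the manifold and on its boundary, form a union of disjoint open cones~\cite{Thurston:Norm}. By Fried~\cite{Fried}, all the fibrations in one cone have pseudo-Anosov monodromy with the same suspension flow, and hence the same degeneracy slopes.

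Suppose a fibre meets a boundary torus in curves of slope $\mu$, and $\mu$ has distance at least two from the degeneracy slope. Then each of these curves carries at least two prongs. So the monodromy remains pseudo-Anosov when the curves are capped off, that is, after Dehn filling along $\mu$.

\begin{lemma}\label{Lem:Positive}
Let the knot $K$ be the closure of a positive pseudo-Anosov braid with axis $J$. If the meridian of $J$ has distance at least two from the degeneracy slope, then $K$ is hyperbolic.
\end{lemma}

\begin{proof}
Every generator occurs in the braid. By a construction of Rudolph~\cite{Rudolph}, see also~\cite{BD}, a conjugate of such a positive braid is traced by the roots of a loop of monic polynomials $P_t(z)$ whose critical values $v_i(t)$ satisfy $\frac{d}{dt}\arg v_i(t)>0$. Consider the closed forms
\[ (1-c)\,d\arg P_t(z)+c\,dt,\qquad 0\leq c\leq1, \]
on the exterior of $K\cup J$. For $c<1$, such a form can vanish only where $P_t'(z)=0$, and there its $dt$ component is positive. The forms are also nonsingular on the boundary tori, where $|z|$ is large or $|P_t(z)|$ is small. So they all lie in one cone.

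For $c=1$ we have the braid fibration. For $c=0$ the class is linking number with $K$, and the fibre meets $\bdy N(J)$ in meridians. Filling in $J$ shows that $K$ is fibred with pseudo-Anosov monodromy, and hence is hyperbolic.
\end{proof}

We now find the degeneracy slopes of $M$. Assume $\nu>0$. Let $S$ be the segment of $\gamma$ with least slope. It corresponds to the lexicographically least shift of $w$, which we write as an infinite word $Ly$. An $R$-segment corresponding to a shift $Ry'$ contains a crossing if and only if $y'>y$, and in that case its first crossing is with $S$.

Start at the end of $S$ and follow $\gamma$ until the first crossing that lies on an $R$-segment. Turn onto $S$ there and follow it to its end. This gives a closed curve $\Gamma\subset\TT$. It is simple, because $L$-segments do not cross each other. Its class is $(|\omega|,|\omega|_R)$, where $\omega$ is the shortest word ending in $R$ such that $y=\omega y'$ with $y'>y$, and $|\omega|_R$ is the number of $R$'s in $\omega$. So $\Gamma$ has distance $|\omega|_R$ from the meridian $(1,0)$ of $H_L$.

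\begin{lemma}\label{Lem:Returning}
We have $|\omega|_R\geq2$ if and only if $w$ is $L$-returning.
\end{lemma}

\begin{proof}
Put $\omega_0=L^{a-1}R$, where $a$ is the length of the longest run of $L$'s. Then $y=\omega_0y'$ for some $y'$, and $|\omega|_R=1$ if and only if $y'>y$. This is equivalent to $y>\omega_0y$, and hence to $y>\omega_0^\infty$. Also $y\neq\omega_0^\infty$, since $y$ contains $L^a$. Finally, $y<\omega_0^\infty$ if and only if some shift of $w$ begins with $L\omega_0^{j+1}L^a$ for some $j\geq0$. This is the definition of $L$-returning.
\end{proof}

\begin{proposition}\label{Prop:Slope}
If $\nu>g$, the degeneracy slope of $M$ on $\bdy N(H_L)$ is the slope of $\Gamma$.
\end{proposition}

\begin{proof}
Write $\Gamma$ as a graph $x=\Gamma(t)$. In each fibre, call the direction of increasing $x$ \emph{right}, and the boundary circle on $\TT\times\{0\}$ the \emph{bottom}. Identify successive fibres by an isotopy which follows the punctures and rotates the bottom rigidly with $\Gamma(t)$. After time $n|\omega|$ this gives a representative $\Phi$ of a power of the monodromy, fixing the bottom pointwise and fixing each puncture. We must show that the fractional Dehn twist coefficient of $\Phi$ at the bottom is zero.

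If it were not, $\Phi$ would move all essential arcs starting on the bottom strictly to the same side; see~\cite[Proposition~3.1]{HKM}, noting that a pseudo-Anosov map fixes no such arc. So it suffices to find one arc that moves weakly left and one that moves weakly right.

Let $\alpha_t$ be the vertical arc from the bottom to the lowest puncture over $\Gamma(t)$. At every crossing on $\Gamma$ except the turn onto $S$, the other strand has larger slope and passes above the end of $\alpha_t$. At the turn, the puncture on $S$ passes through $\alpha_t$ from right to left, and becomes its new endpoint. The transported arc is dragged to the left of this puncture. It is then disjoint from the new $\alpha_t$ and lies to its left. Isotopies preserve the order of arcs, so $\Phi(\alpha_0)$ lies weakly to the left of $\alpha_0$.

Let $\alpha'_t$ be the vertical arc that spans the annulus over $\Gamma(t)-\delta$, for small $\delta>0$. Near the turn, $\Gamma$ is the minimum of the two crossing segments, so no puncture meets $\alpha'_t$ there. At every other crossing on $\Gamma$, a puncture passes through $\alpha'_t$ from left to right and drags the transported arc to the right. So $\Phi(\alpha'_0)$ lies weakly to the right of $\alpha'_0$.
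\end{proof}

The map $(t,x,v)\mapsto(t,t-x,1-v)$ of $\TT\times[0,1]$ exchanges the two letters and the two axes. So Lemma~\ref{Lem:Returning} and Proposition~\ref{Prop:Slope} have counterparts for $H_R$.

\begin{theorem}\label{Thm:Hyperbolic}
If $w$ is returning and $\nu>g$, then $K$ is hyperbolic.
\end{theorem}

\begin{proof}
By the proof of Theorem~\ref{Thm:Parent}, the fibration of $M$ by $t$ is pseudo-Anosov. By Lemma~\ref{Lem:Returning} and Proposition~\ref{Prop:Slope}, the meridian of each axis has distance at least two from its degeneracy slope.

The forms $(1-c)\,dt+c\,dx$, for $0\leq c\leq1$, are positive on $K$. So the fibration of $M$ by $x$ lies in the same cone. Its fibre meets $\bdy N(H_L)$ in a meridian. Filling in $H_L$ gives the fibration of the exterior of $K\cup H_R$ by punctured discs, whose monodromy is the T-braid. Thus the T-braid is pseudo-Anosov, and the degeneracy slope on $\bdy N(H_R)$ is unchanged. The T-braid is positive, so Lemma~\ref{Lem:Positive} applies.
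\end{proof}

\section{Satellite Lorenz knots obtained by removing crossings}\label{Sec:Satellite}

It remains to identify the knots with $\nu=g$. In this case we regard $\beta_1$ as a braid on the $g$ strands involved in its crossings, and write $\Delta^2$ for the full twist on $g$ strands.

\begin{proposition}\label{Prop:Satellite}
Suppose $\nu=g$, and put $f=pq/g^2$. Then $K$ has companion $T(p/g,q/g)$ and pattern the closure of $\Delta^{2f}\beta_1$, which is a Lorenz knot. If $pq-\sum r_is_i=g-1$, then $K$ is the $(g,gf-1)$-cable of the companion. Otherwise the exterior of the pattern in its solid torus is hyperbolic. The companion is nontrivial if and only if $w$ is returning.
\end{proposition}

\begin{proof}
We saw in the proof of Theorem~\ref{Thm:Parent} that $K$ is the closure of $\beta_1$ in a neighbourhood of an annulus in the Heegaard torus, with core $T(p/g,q/g)$. The annulus has framing $f$, so the pattern is the closure of $\Delta^{2f}\beta_1$.

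The T-link
\[ T\big((r_1-q+g,s_1),\dots,(r_{k-1}-q+g,s_{k-1}),(g,\,gf-p+s_k)\big) \]
has positive parameters, since $q-r_1$ and $p-s_k$ are both less than $g$. It is obtained by inserting the same braid $\beta_1$ into $T(gf,g)$. The corresponding annulus has unknotted core $T(f,1)$ and framing $f$. So this T-link is the pattern, which is therefore a Lorenz knot.

Changing all crossings of $\beta_1$ gives a positive braid that shuffles a left block over a right block and closes to a knot. This is a Lorenz braid, with $pq-\sum r_is_i$ crossings. If that number is $g-1$, then $\beta_1$ is conjugate to $(\sigma_1\cdots\sigma_{g-1})^{-1}$, and we obtain the stated cable. Otherwise $\beta_1$ is pseudo-Anosov by Proposition~\ref{Prop:PA}.

Finally, $\Gamma$ is an essential simple closed curve in the annulus, so $|\omega|_R=q/g$. By Lemma~\ref{Lem:Returning}, $q/g\geq2$ if and only if $w$ is $L$-returning. Likewise $p/g\geq2$ if and only if $w$ is $R$-returning.
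\end{proof}

Theorem~\ref{Thm:Main} follows from~\eqref{Eq:Factor}, Theorem~\ref{Thm:Hyperbolic} and Proposition~\ref{Prop:Satellite}. In the satellite case the exterior of $K$ is a torus knot exterior glued to a cable space or to a hyperbolic manifold. So there is only one essential torus for which the Lorenz satellite conjecture has to be checked.

\begin{proof}[Proof of Corollary~\ref{Cor:Families}]
(1) The longest run of $R$'s has length one, so the word is $R$-returning. Between two consecutive longest runs of $L$'s in the periodic sequence, every run of $L$'s is shorter by exactly one. So the word is $L$-returning.

(2) Put $j=\lfloor s_k/q\rfloor\geq1$ and $b=p-jq$. The hypothesis says that $b\leq r_1$. Number the positions of the Lorenz braid $1,\dots,n$. Each $L$-strand moves right by between $r_1$ and $q$ positions, and those starting beyond $b$ move by exactly $q$. Each $R$-strand ends at a position at most $n-s_k\leq b+q\leq p$. So $RR$ does not occur, and each run of $L$'s starts at a position at most $b+q$. After $j-1$ steps the position is still at most $p$, so the run has length at least $j$. After one step the position exceeds $b$, so the run has length at most $j+1$. Now apply~(1).

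(3) A positive full twist about $H_L$ replaces $T(p,q)$ by $T(p,p+q)$ and leaves the inserted braid $\beta_1$ unchanged. A twist about $H_R$ then gives $T(2p+q,p+q)$, again with $\beta_1$ inserted. The resulting knot is
\[ T\big((r_1+p,s_1),\dots,(r_{k-1}+p,s_{k-1}),(q+p,\,s_k+p+q)\big). \]
It has the same $\nu$ and $g$, and it satisfies~(2).
\end{proof}

For example, $T((3,1),(4,5))$ is the $(2,11)$-cable of the trefoil, $T((8,3),(10,12))$ is a satellite of the trefoil which is not a cable, and $T((4,2),(5,6))$ is hyperbolic.

\end{document}
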